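\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\qed}{\hfill\mbox{$\Box$}}

\title{Chow Rings of Fine Moduli Spaces\\ without Degeneracy Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An elementary proof is given of the theorem of King and Walter on the
Chow ring of a fine moduli space of modules, over $\ZZ$ and in every
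characteristic.  Adjoining one linear form to the universal Ext complex
turns it into a vector bundle with a section that cuts out the
diagonal, away from a subset too small to affect its class.  This
removes determinantal schemes and the Thom--Porteous formula from the
proof.  The same device gives a short proof of Markman's formula for
the diagonal of a moduli space of sheaves on a K3 or abelian surface.
\end{abstract}

In \cite{KW} King and Walter, extending work of Ellingsrud and
Str\o mme \cite{ES} on sheaves on $\mathbb P^2$, gave a criterion for
the Chow ring of a moduli space of modules to be generated by universal
Chern classes.  In this paper we prove their theorem using only the
first properties of Chow rings and Chern classes.

Fix an algebraically closed field $k$ and an associative $k$-algebra
$S$.  Modules are left modules, varieties are reduced and irreducible,
and points are closed.  A family over a $k$-scheme $X$ means an
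$S\otimes\cO_X$-module which is quasi-coherent and $\cO_X$-flat.  Let
$M$ be a fine moduli space with universal family $\cU$, and for
$u\colon\Spec R\to M$ write $\cU_u$ for the $S\otimes R$-module
$u^*\cU$.  We need the universal property only in the following form:
when $R$ is $k$ or the ring of dual numbers $k[\varepsilon]$, an
isomorphism $\cU_u\cong\cU_v$ forces $u=v$.

\begin{theorem}[{\cite[Theorem 1]{KW}}]\label{main}
Let the complete nonsingular variety $M$, with universal family $\cU$,
be a fine moduli space for a class $\cC$ of $S$-modules.  Assume the
following.

(i)\quad Each $E\in\cC$ has $\Hom_S(E,E)\cong k$ and
$\Ext^1_S(E,E)\cong T_{[E]}M$, and $\Ext^p_S(E,E)$ vanishes for
$p\ge2$.

(ii)\quad For nonisomorphic $E,F\in\cC$ the group $\Ext^p_S(E,F)$
vanishes for all $p\ne1$.

(iii)\quad There is a resolution
$0\to\cP_r\to\cdots\to\cP_0\to\cU\to0$ by finite sums
$\cP_i=\bigoplus_jP_{ij}\otimes\cE_{ij}$, where the $\cE_{ij}$ are
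vector bundles of finite rank on $M$, the $P_{ij}$ are projective
$S$-modules, and every $\Hom_S(P_{ij},P_{i'j'})$ has finite dimension.

Then

(a)\quad The ring $A^*(M)$ is generated over $\ZZ$ by the Chern classes
of the $\cE_{ij}$.

(b)\quad Every numerically trivial class in $A^*(M)$ is zero, and
$A^*(M)$ is a free abelian group.

(c)\quad For $k=\CC$ the cycle map identifies $A^*(M)$ with
$H^*(M,\ZZ)$, which therefore vanishes in odd degrees.
\end{theorem}

The substance of the theorem is that the class $\delta$ of the diagonal
$\Delta\subset M\times M$ is a Chern class of the complex which computes
the groups $\Ext^p_S(E,F)$.  This idea, and the way in which (a), (b)
and (c) follow from it, come from \cite{ES}, and we keep them.  The
difficulty is that the cohomology of the complex jumps along $\Delta$.
In \cite{ES} and \cite{KW} one truncates the complex to a map of two
bundles, identifies the scheme defined by its maximal minors with
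$\Delta$, and applies the Thom--Porteous formula
\cite[\S14.4]{F}.  The more recent treatment of quiver moduli in
\cite{BF} also works with degeneracy loci.  Beauville \cite{B} shortened
the argument by ignoring the scheme structure.  He still uses
Thom--Porteous, and he obtains only a multiple of $\delta$, which is not
enough for Theorem~\ref{main}.

We remove the jump instead.  Choose a linear form $\lambda$ on the
degree zero term of the complex which does not kill the identity map.
Then no nonzero homomorphism $f\colon E\to F$ has $\lambda(f)=0$,
whether or not $E\cong F$, while one with $\lambda(f)=1$ exists exactly
when $E\cong F$.  The first fact produces a vector bundle of rank
$\dim M$, and the second a section vanishing on $\Delta$.  Such a form
need not exist everywhere.  But if it may take values in a line bundle,
then it exists outside a proper closed subset of $\Delta$, and that
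subset has no effect on cycles of dimension $\dim M$.  Thus $\delta$ is
computed as the top Chern class of a bundle on an open subset of
$M\times M$.  No minors or auxiliary varieties occur, and the complex is
not truncated.

Two earlier arguments are close to this one.  Nakajima \cite[\S7]{N}
cuts out the diagonal of a quiver variety by a section of the middle
cohomology of a complex of bundles.  There the framing prevents any jump,
and $\lambda$ may be seen as a substitute for a framing.  Marian and
Zhao \cite{MZ}, working with K3 surfaces, discard the whole jumping
locus to determine a Chern class up to a constant, and then appeal to
Thom--Porteous for the constant.  What we add is the form $\lambda$,
which lets us keep a dense open part of the jumping locus.

The method also works in a case where the ordinary Thom--Porteous formula
does not apply directly, because $\Ext^2$ jumps as well.

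\begin{theorem}[{\cite[Theorem 1]{M}}]\label{k3}
Let $X$ be a complex projective K3 or abelian surface, and let $M$ be an
$n$-dimensional component of a moduli space of stable sheaves on $X$
which has a universal sheaf.  Let $\cU_1$ and $\cU_2$ be the two
pullbacks of this sheaf to $M\times M\times X$, and let $\pi$ be the
projection to $M\times M$.  Then in $A^n(M\times M)$
\[
\delta=c_n\bigl(-[R\pi_*R\mathcal Hom(\cU_1,\cU_2)]\bigr).
\]
\end{theorem}

Markman's proof blows up the diagonal, passes to a projective bundle,
and uses the excess Porteous formula and Riemann--Roch without
denominators.  Ours needs only a second line bundle.

The paper has two sections.  The first contains the whole proof of
Theorem~\ref{main}, and quotes no result of \cite{ES} or \cite{KW}.  The
second makes the small change needed for Theorem~\ref{k3}.

\section{Proof of the Main Theorem}

Apart from the formal rules for Chern classes, intersection products and
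the cycle map, we use two facts about a nonsingular variety $X$.

\medskip
(A)\quad If $Y\subset X$ is closed of codimension greater than $q$, then
the restriction $A^q(X)\to A^q(X\setminus Y)$ is bijective
\cite[Proposition 1.8]{F}.

\smallskip
(B)\quad If the zero scheme $Z$ of a section of a bundle of rank $n$ on
$X$ is nonsingular of codimension $n$, then $[Z]$ is the top Chern class
of the bundle \cite[Example 3.2.16]{F}.

\medskip\noindent
For a bounded complex of vector bundles we put
$[\cK^\bullet]=\sum(-1)^i[\cK^i]$ in the Grothendieck group.  We recall
a standard piece of linear algebra.

\begin{lemma}\label{bundle}
Let $\cK^\bullet$ be a bounded complex of vector bundles on a variety,
whose fiber at every point is exact outside a fixed degree $q$.  Then
$H^q(\cK^\bullet)$ is a vector bundle of class $(-1)^q[\cK^\bullet]$,
and its formation commutes with every pullback.
\end{lemma}

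\paragraph{Proof.}
Working from the two ends towards degree $q$, we see that exactness
determines the rank of each differential at each point.  So these ranks
are constant.  As the base is reduced, all kernels and images are
subbundles.  Hence $\cK^\bullet$ is locally the sum of a split exact
complex and a bundle placed in degree $q$. \qed

\paragraph{Proof of Theorem \ref{main}.}
Put $n=\dim M$, and let $p_1,p_2\colon M\times M\to M$ be the
projections.

\paragraph{Step 1: the complex.}
Let $P$ and $P'$ be among the $P_{ij}$.  For every vector space $V$ we
have $\Hom_S(P,P'\otimes V)=\Hom_S(P,P')\otimes V$.  Indeed, the elements
of the finite-dimensional space $\Hom_S(P,P')$ are determined by their
values on some finite subset of $P$, so a homomorphism $P\to P'\otimes V$
has only finitely many nonzero components in a basis of $V$.

Therefore $\Hom_S(P,\cP_\bullet)$ is a complex of vector bundles on $M$,
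whose terms are sums of copies of the $\cE_{ij}$, and whose pullback by
$u\colon\Spec R\to M$ is $\Hom_S(P,u^*\cP_\bullet)$.  This pullback
resolves $\Hom_S(P,\cU_u)$, because $\cU$ is flat and $P$ is projective.
Taking $P=P_{ij}$ and applying Lemma~\ref{bundle}, we get a vector
bundle $\cV_{ij}$ with $u^*\cV_{ij}=\Hom_S(P_{ij},\cU_u)$.  Its class is
an integer combination of the $[\cE_{i'j'}]$.  Now set
\begin{equation}\label{terms}
\cL^i=\bigoplus_jp_1^*\cE_{ij}^\vee\otimes p_2^*\cV_{ij}.
\end{equation}
The pullback of $\cL^i$ by $(u,v)\colon\Spec R\to M\times M$ is naturally
$\Hom_{S\otimes R}(u^*\cP_i,\cU_v)$.  So the differential of
$\cP_\bullet$ makes the $\cL^i$ into a complex $(\cL^\bullet,d)$, and
\begin{equation}\label{hom}
H^0\bigl((u,v)^*\cL^\bullet\bigr)=\Hom_{S\otimes R}(\cU_u,\cU_v).
\end{equation}
The fiber of $\cL^\bullet$ at $([E],[F])$ has cohomology
$\Ext^*_S(E,F)$.  In particular $[\cL^\bullet]$ has rank $1-n$ by (i).

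\paragraph{Step 2: the bundle.}
The identity of $\cU$ is a nowhere vanishing section $e$ of
$\cL^0|_\Delta$.  Near a point $x_0\in\Delta$ choose a linear form
$\lambda$ on $\cL^0$ with $\lambda(e)\ne0$ at $x_0$.  As a rational
section of $(\cL^0)^\vee$ on the nonsingular variety $M\times M$, it has
a divisor of poles $D$, which misses $x_0$.  So it extends to a map
\[
\lambda\colon\cL^0\longrightarrow\cN=\cO(D)
\]
on all of $M\times M$.  Let $Y\subset\Delta$ be the zero set of
$\lambda(e)$, and put $W=(M\times M)\setminus Y$.  Since $\Delta$ is
irreducible and $x_0\notin Y$, the codimension of $Y$ in $M\times M$ is
greater than $n$.

On $W$ consider the complex
\begin{equation}\label{new}
\cL^0\xrightarrow{\ (d,\lambda)\ }\cL^1\oplus\cN
\xrightarrow{\ d+0\ }\cL^2\xrightarrow{\ d\ }\cL^3\longrightarrow\cdots.
\end{equation}
Its fiber at $([E],[F])$ has cohomology $\Ext^p_S(E,F)=0$ in each degree
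$p\ge2$.  In degree $0$ the cohomology is the kernel of $\lambda$ on
$\Hom_S(E,F)$.  This also vanishes: off $\Delta$ we have
$\Hom_S(E,F)=0$, and on $\Delta\cap W$ this space is spanned by $e$,
with $\lambda(e)\ne0$.  By Lemma~\ref{bundle} the first cohomology of
(\ref{new}) is a vector bundle $\cQ$ on $W$ with
\[
[\cQ]=[\cN]-[\cL^\bullet],\qquad \operatorname{rank}\cQ=n.
\]

\paragraph{Step 3: the section.}
The inclusion of the summand $\cN$ induces a map $\cN\to\cQ$, that is, a
section of $\cQ\otimes\cN^\vee$.  We claim that its zero scheme $Z$ is
$\Delta\cap W$.

Let $R$ be $k$ or $k[\varepsilon]$, let $(u,v)\colon\Spec R\to W$ be a
morphism, and let $t$ generate $(u,v)^*\cN$.  Since $\cQ$ commutes with
pullback, $(u,v)$ factors through $Z$ if and only if $(0,t)$ is a
coboundary in the pullback of (\ref{new}).  By (\ref{hom}) this means
that there is a homomorphism
\[
f\colon\cU_u\to\cU_v\qquad\text{with}\qquad\lambda(f)=t.
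\]
For $R=k$ there is no such $f$ if $u\ne v$, and a multiple of the
identity will do if $u=v$.  So $Z=\Delta\cap W$ as sets.  For
$R=k[\varepsilon]$ such an $f$ reduces modulo $\varepsilon$ to a nonzero
endomorphism of some $E\in\cC$, which is invertible by (i).  By flatness
$\cU_u$ and $\cU_v$ are extensions of $E$ by $\varepsilon E\cong E$, so
$f$ is an isomorphism by the five lemma.  Hence $u=v$.  Thus every
tangent vector to $Z$ is tangent to $\Delta$.  As $Z$ has dimension $n$
at each of its points, it is nonsingular, and the claim follows.

Now (B) gives
\[
\delta|_W=c_n(\cQ\otimes\cN^\vee)
=\sum_{i=0}^n(-1)^ic_1(\cN)^i\,c_{n-i}(\cQ)
=c_n([\cQ]-[\cN])=c_n(-[\cL^\bullet])|_W .
\]
By (A) the equality of the outer terms holds on all of $M\times M$:
\begin{equation}\label{diag}
\delta=c_n(-[\cL^\bullet]).
\end{equation}

\paragraph{Step 4: the conclusion.}
The rest is the usual argument, which we take from \cite[\S2]{ES}.  By
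(\ref{terms}) the class $[\cL^\bullet]$ is an integer combination of the
classes $[p_1^*\cE_{ij}^\vee\otimes p_2^*\cE_{i'j'}]$.  The Whitney
formula and the splitting principle therefore turn (\ref{diag}) into a
finite sum $\delta=\sum_{\nu=1}^m p_1^*\alpha_\nu\cdot p_2^*\beta_\nu$,
where the $\alpha_\nu$ and $\beta_\nu$ are integer polynomials in the
Chern classes of the $\cE_{ij}$.  Since $M$ is complete, the projection
formula gives, for every $z\in A^*(M)$,
\begin{equation}\label{expand}
z=p_{2*}(\delta\cdot p_1^*z)=\sum_{\nu=1}^m\deg(z\alpha_\nu)\,\beta_\nu .
\end{equation}
So the $\beta_\nu$ span $A^*(M)$, which proves (a).  Moreover the map
$A^*(M)\to\ZZ^m$ with components $\deg(z\alpha_\nu)$ is injective, which
proves (b).

If $k=\CC$, the numbers $\deg(z\alpha_\nu)$ depend only on the cohomology
class of $z$, so the cycle map is injective.  The computation
(\ref{expand}) is equally valid for $z\in H^*(M,\ZZ)$, with $p_{2*}$ the
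Gysin map and with $\delta$, $\alpha_\nu$, $\beta_\nu$ replaced by their
cohomology classes.  So the cycle map is also surjective, which proves
(c). \qed

\paragraph{Remark.}
Nothing changes for graded modules over a graded algebra, provided that
only homomorphisms and extensions of degree zero are used.  So the proof
also covers the version which \cite{KW} applies to Iarrobino varieties.

\section{Sheaves on K3 and Abelian Surfaces}

We start from the same standard facts as \cite[\S2]{M} and \cite{MZ}.
The variety $M$ is quasi-projective and nonsingular, with
$T_{[E]}M\cong\Ext^1(E,E)$ \cite{Mu}.  By stability and Serre duality,
$\Hom(E,F)$ and $\Ext^2(E,F)$ have dimension one on $\Delta$ and vanish
elsewhere.  The complex $R\pi_*R\mathcal Hom(\cU_1,\cU_2)$ is perfect and
commutes with base change, and its fibers have cohomology only in degrees
$0$, $1$, $2$.  It is therefore represented by a complex of vector
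bundles $\cL^0\to\cL^1\to\cL^2$, every affine pullback of which computes
the Ext groups of the corresponding pair of families.

\paragraph{Proof of Theorem \ref{k3}.}
We may assume $n>0$.  Put $\xi=-[\cL^\bullet]$, a class of rank $n-2$.
Off $\Delta$ it is the class of a vector bundle by Lemma~\ref{bundle}.
As in \cite{MZ}, it follows from (A) that $c_{n-1}(\xi)=0$.

Near a point $x_0\in\Delta$ choose a section of $\cL^2$ whose value at
$x_0$ spans the group $\Ext^2$ there.  Clearing its poles, we obtain a
line bundle $\cN'$ on $M\times M$ and a map $\mu\colon\cN'\to\cL^2$.  In
the complex
\[
\cL^0\xrightarrow{\ (d,0)\ }\cL^1\oplus\cN'
\xrightarrow{\ d+\mu\ }\cL^2
\]
the second map is surjective outside a proper closed subset
$Y'\subset\Delta$.  The class of this complex is $-\xi-[\cN']$, of rank
$1-n$.  Its cocycles of degree zero are those of $\cL^\bullet$ after any
pullback, so they are the homomorphisms of families, as in (\ref{hom}).
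These are the only properties of the complex used in Steps 2 and 3, which
therefore apply with $Y\cup Y'$ removed in place of $Y$.  Formula
(\ref{diag}) becomes
\[
\delta=c_n(\xi+[\cN'])=c_n(\xi)+c_1(\cN')\,c_{n-1}(\xi)=c_n(\xi),
\]
as required. \qed

\paragraph{Remark.}
For $n>0$ the bundle $\cQ$ is an extension of the first cohomology sheaf
of the complex by the line bundle $\cN$.  In this it resembles the Serre
construction, which Pragacz, Srinivas and Pati \cite{PSP} applied to
diagonals of surfaces.  They show that the diagonal of a general
projective K3 surface $X$ is not the zero scheme of a section of any
bundle of rank two on $X\times X$ \cite[Theorem 1(d)]{PSP}.  Since $X$ is
the moduli space of its own points, the passage to an open subset of
$M\times M$ cannot be omitted from the argument of this section.

\end{document}
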